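# Totally disconnected singular sets of optimal size for convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokorný constructed a nonconvex, compactly supported Lipschitz function on $\mathbb R^2$ that is locally convex outside a totally disconnected compact set. We show that in $\mathbb R^d$, for every $d\ge2$, the set can have finite $(d-1)$-dimensional measure. For $0<\alpha\le1$ the function can be $C^{1,\alpha}$, with a set of finite $(d-1+\alpha)$-dimensional measure, and there is a corresponding result for every concave modulus of continuity. All these sizes are optimal. We also prove that the Cantor dust and the Koch curve are removable for continuous convex functions. This answers three questions of Pokorný and Rmoutil.

## 1. Introduction

Let $d\ge2$. A closed set $E\subset\mathbb R^d$ is *$c$-removable* if every continuous function on $\mathbb R^d$ that is locally convex off $E$ is convex. It is *intervally thin in a direction $v$* if every segment parallel to $v$ is a limit of segments missing $E$.

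### Previous results

Pasqualini [Pa] claimed that a set containing no continuum of topological dimension $d-1$ is removable. Pokorný [Po] disproved this with the planar example described above. His theorem gives no bound on the size of the exceptional set.

Tabor and Tabor [TT] showed that closed sets that are intervally thin in all directions are $c$-removable. The strongest further results I know are those of Pokorný and Rmoutil [PR]:

* If $A,B\subset\mathbb R$ are closed and have positive measure, then $A\times B$ is not $c$-removable. Their function is not compactly supported.
* A compact set that is intervally thin in $d$ independent directions is $c$-removable if it has $\sigma$-finite $\mathcal H^{d-1}$ measure. In the plane, the measure condition can be replaced by countable intersection with a dense set of segments.

They asked three questions [PR, Problems 6.2–6.4 in the arXiv version].

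1. Is there a closed, totally disconnected, Lebesgue null set in $\mathbb R^2$ that is not $c$-removable?
2. Is the Cantor dust $c$-removable?
3. Is there a nontrivial $c$-removable continuum in $\mathbb R^2$? They suggested the Koch curve.

### New results

A *modulus* is a concave nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ that is either constant or satisfies $\omega(0+)=0$. For a Lipschitz function $u$, let $[u]_\omega$ be the least constant such that
$$|\nabla u(x)-\nabla u(y)|\le [u]_\omega\,\omega(|x-y|)$$
for all distinct $x,y$ outside a null set. Let $\mathcal H_\omega$ be the Hausdorff measure with gauge $t^{d-1}\omega(t)$.

**Theorem A.** *Let $\omega$ be a modulus, $g\in C_c^\infty(\mathbb R^d)$ and $\varepsilon>0$. There are a compactly supported Lipschitz function $f$ and a totally disconnected compact set $M$ such that*

1. *$f$ is $C^\infty$ and locally convex on $\mathbb R^d\setminus M$;*
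2. *$[f]_\omega<\infty$ and $\mathcal H_\omega(M)<\infty$;*
3. *$\|f-g\|_\infty+\|\nabla(f-g)\|_\infty<\varepsilon$.*

*Conversely, a Lipschitz function $f$ with $[f]_\omega<\infty$ that is locally convex off a closed $\mathcal H_\omega$-null set is convex.*

If $g\ne0$ and $\varepsilon$ is small, then $f$ is nonzero with compact support, so it is not convex. Hence $0<\mathcal H_\omega(M)<\infty$. In particular, Pokorný's theorem holds in every dimension $d\geq 2$ in each of the following forms.

| Regularity of $f$ | Size of $M$ |
|---|---|
| Lipschitz | $0<\mathcal H^{d-1}(M)<\infty$ |
| $C^1$ (take $\omega(t)=1/\log(1/t)$ near $0$) | $\dim_H M=d-1$ |
| $C^{1,\alpha}$, $0<\alpha\le1$ | $0<\mathcal H^{d-1+\alpha}(M)<\infty$ |

No $C^2$ example exists, because $M$ is nowhere dense. The first row answers Question 1 with a set of finite length. The next theorem answers Questions 2 and 3.

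**Theorem B.**

1. *A closed Lebesgue null set that is intervally thin in $d$ independent directions is $c$-removable.*
2. *If $A_1,\dots,A_d\subset\mathbb R$ are closed and nowhere dense, then $A_1\times\dots\times A_d$ is $c$-removable if and only if it is Lebesgue null. In particular, the Cantor dust is $c$-removable.*
3. *The Koch curve and the closed Koch snowflake curve are $c$-removable.*

The plan of cutting the singular set along a dense sequence of strips comes from [Po]; the cutting procedure here is different. Bär and Hanke [BH] prove related flexibility results, in which differential conditions are imposed on an open dense set. The converse in Theorem A is a standard covering argument. Theorem B uses the Alexandrov–Bakelman–Pucci (ABP) estimate to discard a null set. That idea appears in [CLN]; see also the plurisubharmonic removability results in [DD].

## 2. Conventions and the converse

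The letter $C$ denotes constants depending only on $d$. "Smooth" means $C^\infty$, and "periodic" means $\mathbb Z^d$-periodic. We write $X^t$ for the closed $t$-neighbourhood of $X$, and $|X|$ for Lebesgue measure in the ambient space. We write $\operatorname{mesh}X$ for the supremum of the diameters of connected subsets of $X$.

For a modulus, $\omega(t)/t$ is nonincreasing. So $\omega$ is subadditive and
$$\min(1,t/s)\,\omega(s)\le\omega(t)\le\max(1,t/s)\,\omega(s).\tag{1}$$

We use two standard topological facts. The first holds because Hausdorff limits of continua are continua. The second is the boundary bumping theorem.

**(T1)** Let $Y$ be compact. If $\operatorname{mesh}Y<a$, then $\operatorname{mesh}Y^t<a$ for small $t>0$. If no connected subset of $Y$ meets both of two given closed sets, the same holds for $Y^t$ with $t$ small.

**(T2)** A continuum that contains $x$ and is not contained in the open ball $B(x,t)$ has a subcontinuum of diameter at least $t$ in $\overline B(x,t)$.

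**Proof of the converse in Theorem A.** Let $M$ be the exceptional set. Fix a direction, which we take to be $e_d$. By continuity, it suffices to prove convexity on almost every line in this direction. If $\omega$ is constant, almost every such line misses $M$.

Otherwise $f\in C^1$. Fix $L$, and cover $M\cap[-L,L]^d$ by finitely many open balls whose diameters $r_i$ satisfy $\sum r_i^{d-1}\omega(r_i)<1/n$. Let $S_n(y)$ be the sum of $\omega(r_i)$ over the balls meeting $\{y\}\times\mathbb R$. Then $\int S_n\le C/n$, so $\liminf S_n=0$ almost everywhere by Fatou's lemma.

For $y\in[-L,L]^{d-1}$, the function $\partial_df(y,\cdot)$ is nondecreasing on the subintervals of $[-L,L]$ outside the balls. By subadditivity of $\omega$,
$$\partial_df(y,t)-\partial_df(y,s)\ge-[f]_\omega S_n(y)\qquad(-L\le s<t\le L).$$
Thus $f(y,\cdot)$ is convex on $[-L,L]$ for almost every such $y$. Since $L$ is arbitrary, we are done. ∎

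## 3. Convexifying corrections

We first construct a periodic function that is strictly convex along a system of walls enclosing small cells.

**Lemma 1.** *There are a closed periodic set $W$ with $\operatorname{mesh}(\mathbb R^d\setminus W)\le1$ and a smooth periodic function $\Phi$ with $D^2\Phi>2I$ on $W$.*

*Proof.* Cover the torus $\mathbb R^d/\mathbb Z^d$ by finitely many open balls of radius $1/8$. Let $W$ be the union of their boundary spheres, lifted to $\mathbb R^d$. A connected set missing $W$ lies in one lifted ball, which gives the mesh bound.

We construct $\Phi$ on the torus one sphere at a time, starting with $\Phi=0$. Suppose $D^2\Phi>0$ on the union $W'$ of the spheres already treated. Let $S=\partial B(c,1/8)$ be the next sphere, and put $q(x)=|x-c|^2-1/64$.

The set of points of $S$ where $D^2\Phi$ is not positive definite is compact and misses $W'$. Choose $\eta\in C_c^\infty(B(c,1/4)\setminus W')$ equal to $1$ on this set. By compactness, there is $A>0$ with $D^2\Phi+2A\eta^2I>0$ on $S$.

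Put $\psi=\eta^2(Aq+Bq^2)$ with $B>0$. On $S$, for every unit vector $v$,
$$\partial_v^2\psi=2A\eta^2+4A\eta\,\partial_v\eta\,\partial_vq+2B\eta^2(\partial_vq)^2\ge2A\eta^2-\frac{2A^2}{B}|\nabla\eta|^2 .$$
So $D^2(\Phi+\psi)>0$ on $S$ when $B$ is large. The same holds on $W'$, since $\psi$ vanishes near $W'$. Replace $\Phi$ by $\Phi+\psi$ and continue. After the last sphere, multiply $\Phi$ by a large constant. ∎

**Lemma 2.** *There is $C_0=C_0(d)\ge1$ with the following property. For every compact $X$ and every $r>0$, there are a Lipschitz function $P$ and a compact set $Y$ such that*

* **(a)** *$\operatorname{supp}P\cup Y\subset X^{C_0r}$, $\operatorname{mesh}Y\le r$, $\|P\|_\infty\le C_0r^2$ and $\|\nabla P\|_\infty\le C_0r$;*
* **(b)** *$P$ is smooth with $D^2P\ge0$ off $Y$, and $D^2P\ge I$ on $X\setminus Y$.*

*In addition, one may require either one of the following:*

* **(c1)** *$P$ is smooth and $D^2P\ge-C_0I$ everywhere;*
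* **(c2)** *for a given modulus $\omega$,*
$$[P]_\omega\le C_0\frac r{\omega(r)},\qquad \mathcal H_\omega(Y)\le C_0\,|X^{C_0r}|\,\frac{\omega(r)}r .$$

*Proof.* If $(P,Y)$ works at scale $1$ for the set $X/r$ and the modulus $\omega(rt)/\omega(r)$, then $(r^2P(\cdot/r),\,rY)$ works at scale $r$ for $X$ and $\omega$. So assume $r=1$ and $\omega(1)=1$. Fix $\Phi$ and $W$ from Lemma 1.

*Step 1: a periodic model.* We find a periodic function $\Phi_1$ and a closed periodic set $Z$ disjoint from $W$, such that $\Phi_1$ is smooth with $D^2\Phi_1\ge2I$ off $Z$. Put $Z_0=\{\lambda_{\min}(D^2\Phi)\le2\}$. For (c1), take $\Phi_1=\Phi$ and $Z=Z_0$.

For (c2), we first define a compact set $E\subset[1,2]$ and a nonincreasing function $m$. If $\omega\equiv1$, let $E=\{1\}$ and $m=\mathbf 1_{(-\infty,1]}$.

Otherwise, put $\ell_0=1$ and choose $\ell_n$ with $\omega(\ell_n)=2^{-n}$. By (1), $\ell_{n+1}\le\ell_n/2$. Starting from $[1,2]$, repeatedly replace each interval of length $\ell_n$ by its two end subintervals of length $\ell_{n+1}$. Let $E$ be the limit set and $m$ the associated decreasing Cantor function. Thus $m=1$ on $(-\infty,1]$, $m=0$ on $[2,\infty)$, and $m$ drops by $2^{-n}$ across each interval of generation $n$.

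An interval of length in $(\ell_{n+1},\ell_n]$ overlaps at most two intervals of generation $n$. Hence, in both cases, $|m(s)-m(t)|\le4\omega(|s-t|)$, and $m$ is locally constant off $E$. Define
$$G(x)=-\int_{|x|}^\infty t\,m(t)\,dt,\qquad S_E=\{x:|x|\in E\}.$$
Then $G$ is supported in $\overline B(0,2)$ and $\nabla G=m(|x|)x$, so $[G]_\omega\le C$. Off $S_E$, the function $G$ is smooth and $D^2G=m(|x|)I\ge0$. On $B(0,1)$ we have $D^2G=I$.

Also $\mathcal H_\omega(S_E)\le C$. This is clear for $\omega\equiv1$. Otherwise, for each $n$, the set $S_E$ is covered by $C2^n\ell_n^{1-d}$ sets of diameter $\ell_n$, each contributing $\ell_n^{d-1}2^{-n}$.

Cover $Z_0$ by the integer translates of finitely many balls $B(c_i,\rho_i)$ with $\overline B(c_i,2\rho_i)\cap W=\emptyset$. Choose these balls independently of $\omega$. Put
$$\Phi_1(x)=\Phi(x)+(2+\|D^2\Phi\|_\infty)\sum_{i}\sum_{k\in\mathbb Z^d}\rho_i^2\,G\Big(\frac{x-c_i-k}{\rho_i}\Big),\qquad Z=\bigcup_{i,k}(c_i+k+\rho_iS_E).$$
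These have the required properties. By (1), with $Q=[0,1]^d$,
$$\|\Phi_1\|_\infty+\|\nabla\Phi_1\|_\infty+[\Phi_1]_\omega+\mathcal H_\omega(Z\cap Q)\le C.$$

*Step 2: localization.* Fix a smooth convex $h:\mathbb R\to\mathbb R$ with $h=0$ on $(-\infty,0]$ and $h'=1$ on $[1,\infty)$. Put
$$\Theta(x)=\Phi_1(x)+\|\Phi_1\|_\infty+1+\tfrac d2-\tfrac12|x|^2,\qquad\Psi=h\circ\Theta .$$
Then $\Psi\ge0$ is supported in $B(0,C)$, and $|\Psi|+|\nabla\Psi|\le C$. Off $Z$,
$$D^2\Psi=h'(\Theta)(D^2\Phi_1-I)+h''(\Theta)\nabla\Theta\otimes\nabla\Theta\ge h'(\Theta)I\ge0 .$$
On $Q$ we have $\Theta\ge1$, so $\Psi>0$ and $h'(\Theta)=1$ there. In case (c1), $\Psi$ is a fixed smooth function. In case (c2), $[\Psi]_\omega\le C$, because $\nabla\Psi=h'(\Theta)\nabla\Theta$ and $\min(1,t)\le\omega(t)$.

Let $P$ be the sum of $\Psi(\cdot-k)$ over those $k\in\mathbb Z^d$ for which $k+Q$ meets $X$. Let $Y=Z\cap\operatorname{supp}P$. Then (b) holds, since $Z$ is periodic and $X\subset\operatorname{supp}P$. We have $\operatorname{mesh}Y\le1$ since $Y$ misses $W$. The bounds on $P$ follow from the bounded overlap of the supports. Finally, for $C_0$ large, $Y$ is covered by lattice cubes contained in $X^{C_0}$, which gives the bound on $\mathcal H_\omega(Y)$. ∎

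## 4. Theorem A when $\omega(t)/t\to\infty$ as $t\to0$

This case includes the Lipschitz class and $C^{1,\alpha}$ for $\alpha<1$. Normalize $\omega(1)=1$ and fix $g$. Call a pair $(u,M)$ *admissible* if

* $u$ is Lipschitz and compactly supported, with $[u]_\omega<1$;
* $M$ is compact, with $\mathcal H_\omega(M)<\infty$;
* $g+u$ is smooth and $D^2(g+u)\ge0$ off $M$.

Such a set $M$ is Lebesgue null, since $t^d=o(t^{d-1}\omega(t))$. The next lemma cuts it at arbitrarily small cost.

**Lemma 3.** *Let $(u,M)$ be admissible, $1\le j\le d$, $a<b$ and $\varepsilon>0$. There is an admissible pair $(u',M')$ such that*

* **(a)** *$[u']_\omega\le[u]_\omega+\varepsilon$, $\|u'-u\|_\infty\le\varepsilon$ and $\mathcal H_\omega(M')\le\mathcal H_\omega(M)+\varepsilon$;*
* **(b)** *$\operatorname{supp}(u'-u)\cup M'\subset M^\varepsilon$;*
* **(c)** *no connected subset of $M'$ meets both $\{x_j\le a\}$ and $\{x_j\ge b\}$.*

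*Proof.* Take $j=d$. By Fubini's theorem and a translation, we may assume that $a<0<b$ and that
$$K=\{y\in\mathbb R^{d-1}:(y,0)\in M\}$$
is null in $\mathbb R^{d-1}$. If $K$ is empty, no change is needed. Otherwise we choose small parameters $\delta<1/4$, $\tau$ and $R$, in this order, and put $\rho=\delta R$.

*Step 1: smoothing near the slice.* Choose a smooth $\zeta:\mathbb R^{d-1}\to[0,1]$ equal to $1$ on $K^\tau$ and supported in $K^{2\tau}$. Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$$\chi(y,x_d)=\zeta(y)\theta(x_d/R),\qquad X=\operatorname{supp}\chi,\qquad M_*=M\cap\{|x_d|\ge R\}.$$
For small $R$ we have $|\nabla\chi|\le C/R$ and $|D^2\chi|\le C/R^2$. By compactness of $M$, for small $R$ we also have $\chi=1$ near every point of $M\setminus M_*$.

Let $u_\rho$ be the convolution of $u$ with a standard even mollifier supported in $B(0,\rho)$, and put $w=u_\rho-u$. Since $[u]_\omega<1$,
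$$|w|\le\rho\,\omega(\rho),\qquad|\nabla w|\le\omega(\rho),\qquad|D^2u_\rho|\le C\omega(\rho)/\rho .\tag{2}$$
The first bound uses $|u(x+z)+u(x-z)-2u(x)|\le|z|\,\omega(|z|)$.

Put $v=u+\chi w$. Near points of $M\setminus M_*$ we have $v=u_\rho$, so $v$ is smooth off $M_*$. Off $M$,
$$D^2(g+v)=(1-\chi)D^2(g+u)+\chi D^2(g+u_\rho)+\nabla\chi\otimes\nabla w+\nabla w\otimes\nabla\chi+wD^2\chi .$$
Take $R$ so small that $\|D^2g\|_\infty\le\omega(\rho)/\rho$. Then, with $\Lambda=C\omega(\rho)/\rho$,
$$D^2(g+v)\ge-\Lambda I\ \text{ off }M_*,\qquad D^2(g+v)\ge0\ \text{ off }M_*\cup X.\tag{3}$$

*Step 2: the seminorm of $v$.* We claim that
$$[v]_\omega\le[u]_\omega+C\sqrt\delta.\tag{4}$$
Write $\nabla v=V+w\nabla\chi$, where $V=(1-\chi)\nabla u+\chi\nabla u_\rho$. Take $x,y$ outside the exceptional null set, and let $t=|x-y|$.

By (2), the field $w\nabla\chi$ is bounded by $C\delta\omega(\rho)$ and has Lipschitz constant at most $C\delta\omega(\rho)/\rho$. By (1), its increment between $x$ and $y$ is at most $C\delta\omega(t)$.

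Suppose $t\ge\rho/\sqrt\delta$. The vectors $V(x)$ and $V(y)$ are averages of values of $\nabla u$ in $B(x,\rho)$ and $B(y,\rho)$, respectively. Therefore
$$|V(x)-V(y)|\le[u]_\omega\,\omega(t+2\rho)\le[u]_\omega(1+2\sqrt\delta)\,\omega(t).$$

Suppose $t<\rho/\sqrt\delta=\sqrt\delta R$. Since $[u_\rho]_\omega\le[u]_\omega$,
$$|V(x)-V(y)|\le[u]_\omega\,\omega(t)+|\chi(x)-\chi(y)|\,|\nabla w(y)|\le[u]_\omega\,\omega(t)+Ct\,\omega(\rho)/R .$$
Here $t\,\omega(\rho)\le\max(t,\rho)\,\omega(t)\le\sqrt\delta R\,\omega(t)$ by (1). This proves (4).

*Step 3: restoring convexity.* Since $\omega(t)/t$ is continuous and tends to infinity at $0$, there is $r<\rho$ with
$$\frac{\omega(r)}r=\frac{\omega(\rho)}{\delta\rho}.$$
Take $(P,Y)$ from Lemma 2 with (c2), for this $X$ and $r$. Put
$$u'=v+\Lambda P,\qquad M'=M_*\cup Y.$$
By (3) and Lemma 2(b), $g+u'$ is smooth with nonnegative Hessian off $M'$.

For small $R$ we have $\rho\le1$ and $X^{C_0r}\subset K^{3\tau}\times[-CR,CR]$. Since $\Lambda[P]_\omega\le C\delta$, we obtain
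$$[u']_\omega\le[u]_\omega+C\sqrt\delta,\qquad\|u'-u\|_\infty\le C\rho,\qquad
\mathcal H_\omega(Y)\le C|K^{3\tau}|\,R\,\frac{\omega(\rho)}{\delta\rho}\le\frac{C|K^{3\tau}|}{\delta^2}.$$
Moreover, $X^{C_0r}$ lies within distance $3\tau+CR$ of $M$. Since $K$ is compact and null, $|K^{3\tau}|\to0$ as $\tau\to0$. Choosing $\delta$, then $\tau$, then $R$ small gives admissibility, (a) and (b).

For (c), require also $R<\min(|a|,b)$. A component of $M'$ meeting both half-spaces contains a point $x$ with $x_d=0$. By (T2), it contains a continuum of diameter at least $R/2$ inside $\overline B(x,R/2)$. This continuum misses $M_*$, so it lies in $Y$. That contradicts $\operatorname{mesh}Y\le r<R/4$. ∎

**The iteration.** Fix a small $\eta\in(0,1)$. Apply Lemma 2 with (c2) to $X=\operatorname{supp}g$, and put $u_0=\|D^2g\|_\infty P$ and $M_0=Y$. For small $r$, this pair is admissible and $[u_0]_\omega<\eta/2$. Let $N_0$ be a closed ball containing $(\operatorname{supp}g)^1$ in its interior. We also take $C_0r<1$, so that $\operatorname{supp}u_0\cup M_0\subset\operatorname{int}N_0$.

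Enumerate the triples $(j,a,b)$ with $a<b$ rational. At step $n\ge1$, apply Lemma 3 to $(u_{n-1},M_{n-1})$ and the $n$th triple. Use a tolerance $\varepsilon_n\le2^{-n-1}\eta$ so small that $M_{n-1}^{\varepsilon_n}\subset\operatorname{int}N_{n-1}$. Call the result $(u_n,M_n)$. Then put $N_n=M_n^t$, with $t>0$ so small that

* $N_n\subset N_{n-1}$;
* $N_n$ has property (c) for the $n$th triple;
* $N_n$ has a cover by sets of diameters $r_i<1/n$ with $\sum r_i^{d-1}\omega(r_i)\le\mathcal H_\omega(M_0)+2$.

The second condition is possible by (T1). The third is possible because $\mathcal H_\omega(M_n)\le\mathcal H_\omega(M_0)+1$ and Hausdorff measure can be computed with open covers.

Let $M=\bigcap N_n$. This set is compact, and $\mathcal H_\omega(M)<\infty$. Any two distinct points lie on opposite sides of one of the enumerated slabs, so $M$ is totally disconnected.

The functions $u_n$ are supported in $N_0$ and satisfy $[u_n]_\omega\le\eta$. Comparing with points outside $N_0$ gives $\|u_n\|_\infty+\|\nabla u_n\|_\infty\le A\eta$, where $A$ depends only on $N_0$ and $\omega$. The $u_n$ converge uniformly to a function $u$. Both bounds pass to $u$, as one sees by mollifying.

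Finally, $u=u_n$ off $N_n$, so $g+u$ is smooth and locally convex off $M$. For small $\eta$, the function $f=g+u$ satisfies Theorem A. ∎

In this case we have also obtained $[f-g]_\omega\le\eta$.

## 5. Theorem A in the $C^{1,1}$ case

In the remaining case, $\omega(t)$ is comparable to $t$ on $(0,1]$, so every compact set has finite $\mathcal H_\omega$ measure. We must construct $f\in C^{1,1}$. We first keep the Hessian bounded from below, and then regularize.

**Lemma 4.** *Let $X$ be compact, $n\ge1$ an integer and $\varepsilon>0$. There are $p\in C_c^\infty(\mathbb R^d)$ and a compact set $Y$ such that $\operatorname{supp}p\cup Y\subset X^\varepsilon$, $\|p\|_{C^1}<\varepsilon$, $\operatorname{mesh}Y<\varepsilon$, and*
$$D^2p\ge-C_0I\ \text{ everywhere},\qquad D^2p\ge0\ \text{ off }Y,\qquad D^2p\ge nI\ \text{ on }X\setminus Y .$$

*Proof.* For $n=1$, use Lemma 2 with (c1) and small $r$.

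For the induction step, take $(p,Y)$ for $n$ and $\varepsilon/2$. By (T1), choose $0<t<\varepsilon/4$ with $\operatorname{mesh}Y^{2t}<\varepsilon$. Apply Lemma 2 with (c1) to $\{x\in X:\operatorname{dist}(x,Y)\ge t\}$, obtaining $(P,Y_1)$. Take $r$ so small that $C_0r<t/2$ and $\|P\|_{C^1}<\varepsilon/2$.

We claim that $(p+P,\ Y^t\cup Y_1)$ works for $n+1$. The support of $P$ misses $Y$, so $D^2p\ge0$ on that support. Hence $D^2(p+P)\ge-C_0I$ everywhere. The other two Hessian bounds, the norm bound and the support condition are immediate.

A component of $Y^t\cup Y_1$ either lies in $Y^{2t}$ or contains a point $x\notin Y^{2t}$. In the second case $\overline B(x,t)$ misses $Y^t$. Since $\operatorname{mesh}Y_1<t$, (T2) shows that the component lies in $B(x,t)$. So $\operatorname{mesh}(Y^t\cup Y_1)<\varepsilon$. ∎

**The iteration.** Put $\Lambda=\|D^2g\|_\infty+1$, $F_0=g$ and $M_0=\operatorname{supp}g$. Let $N_0$ be a compact neighbourhood of $M_0$, and fix $\eta>0$. Suppose that $F_k$ is smooth, $M_k\subset\operatorname{int}N_k$, and
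$$D^2F_k\ge-(\Lambda-2^{-k})I\ \text{ everywhere},\qquad D^2F_k\ge0\ \text{ off }M_k .$$

Choose $n$ with $\Lambda C_0/n\le2^{-k-1}$. Apply Lemma 4 to $M_k$ and $n$, with a tolerance $\varepsilon_k\le2^{-k}\eta$ such that $M_k^{\varepsilon_k}\subset\operatorname{int}N_k$. Put
$$F_{k+1}=F_k+\frac{\Lambda}{n}\,p,\qquad M_{k+1}=Y.$$
Both Hessian bounds then hold for $k+1$. By (T1), choose a compact neighbourhood $N_{k+1}\subset N_k$ of $M_{k+1}$ with mesh less than $\varepsilon_k$.

The $F_k$ converge in $C^1$ to a compactly supported function $F$. It satisfies $\|F-g\|_{C^1}\le2\eta$, and $F+\Lambda|x|^2/2$ is convex. Since $F=F_k$ off $N_k$, the function $F$ is smooth and locally convex off the totally disconnected compact set $N=\bigcap N_k$.

**Regularization.** We use inf-convolution, as in Lasry and Lions [LL]. For $0<s\le1/(2\Lambda)$, the function $H(y)=|y|^2/2+sF(y)$ is $C^1$, and $H-|y|^2/4$ is convex. Therefore $T=\nabla H=\mathrm{id}+s\nabla F$ is a homeomorphism of $\mathbb R^d$. Its inverse is $2$-Lipschitz and is the gradient of the Legendre transform $H^*$. Define
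$$f(x)=\min_y\Big(F(y)+\frac{|x-y|^2}{2s}\Big)=\frac{|x|^2/2-H^*(x)}s,\qquad M=T(N).$$
The set $M$ is compact and totally disconnected. The minimum is attained at $y=T^{-1}x$, and
$$\nabla f(x)=\frac{x-T^{-1}x}s=\nabla F(T^{-1}x).$$
So $f\in C^{1,1}$. Off $\operatorname{supp}F$ we have $Tx=x$, and hence $f(x)=0$.

If $x=Ty$ with $y\notin N$, then $T$ is a smooth local diffeomorphism at $y$. So $f$ is smooth near $x$, and
$$D^2f(x)=D^2F(y)\,\big(I+sD^2F(y)\big)^{-1}\ge0 .$$

Finally, $|T^{-1}x-x|\le s\|\nabla F\|_\infty$, so $f\to F$ in $C^1$ as $s\to0$. Taking $\eta$ and then $s$ small completes the proof of Theorem A. ∎

## 6. Removable sets

For $\kappa\ge1$ and a symmetric matrix $A$ with eigenvalues $\lambda_i$, consider the Pucci operator
$$\mathcal M^-(A)=\inf_{I\le B\le d\kappa I}\operatorname{tr}(BA)=\sum_{\lambda_i>0}\lambda_i+d\kappa\sum_{\lambda_i<0}\lambda_i .$$
We use the following consequence of the ABP estimate [CC, Theorem 3.2].

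> Let $u$ be continuous on a closed ball, nonnegative on its boundary, and negative somewhere inside. Suppose there is a constant $c$ such that $\mathcal M^-(D^2\psi(x))\le c$ whenever $\psi\in C^2$ and $u-\psi$ has an interior local minimum at $x$. Then the set of interior points at which an affine function touches $u$ from below has positive Lebesgue measure.

**Lemma 5.** *Let $\Omega\subset\mathbb R^d$ be open and convex, let $E$ be closed and Lebesgue null, and let $f\in C(\Omega)$ be locally convex on $\Omega\setminus E$. Suppose there is $\kappa\ge1$ with the following property: whenever $\varphi$ is a quadratic polynomial and $f-\varphi$ has a strict local maximum, the matrix $N=D^2\varphi$ satisfies*
$$-\lambda_{\min}(N)\le\kappa\max(\lambda_{\max}(N),0).\tag{5}$$
*Then $f$ is convex.*

*Proof.* Inequality (5) also holds for $N=D^2\psi(x_0)$ whenever $\psi\in C^2$ and $f-\psi$ has a local maximum at $x_0$. To see this, add $\delta|x-x_0|^2$ to the second-order Taylor polynomial of $\psi$ and let $\delta\to0$. Note also that (5) implies $\mathcal M^-(-N)\le0$.

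Suppose $f$ is not convex. After a rigid motion and subtraction of an affine function, we have $f(0)>0=f(\pm ae_1)$ for some $a>0$. Take a closed cylinder $\{|x_1|\le a,\ |x'|\le b\}\subset\Omega$, where $x'=(x_2,\dots,x_d)$, and put $\varphi=-\delta x_1^2+L|x'|^2$. For small $\delta>0$ and large $L$, the maximum of $f-\varphi$ on the cylinder is attained at an interior point $x_0$. Add $\delta|x-x_0|^2/2$ to $\varphi$. The maximum is now strict, and still $\partial_1^2\varphi<0$.

On a small ball about $x_0$, put $u=\varphi-f+\text{const}$. Choose the constant so that $u(x_0)<0$ and $u\ge0$ on the boundary. If $u-\psi$ has a local minimum at $x$, then $f-(\varphi-\psi)$ has a local maximum there. Hence $\mathcal M^-(D^2\psi(x)-D^2\varphi)\le0$, which gives
$$\mathcal M^-(D^2\psi(x))\le d^2\kappa\|D^2\varphi\|.$$

By the ABP estimate, some affine function $l$ touches $u$ from below at an interior point $x\notin E$. So $f-\varphi+l$ has a local maximum at $x$. But near $x$ this function is strictly convex in the direction $e_1$, a contradiction. ∎

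**Proof of Theorem B(1).** After a linear change of variables, the given directions are $e_1,\dots,e_d$. Let $f$ be continuous and locally convex off the set. By approximating segments, $f$ is convex on every line parallel to a coordinate axis.

If $f-\varphi$ has a local maximum, then $N=D^2\varphi$ has nonnegative diagonal entries. So $\operatorname{tr}N\ge0$, and (5) holds with $\kappa=d-1$. Lemma 5 applies. ∎

**Proof of Theorem B(2).** The product is intervally thin in each direction $e_j$, because an arbitrarily small translation moves another coordinate $x_i$ out of $A_i$. So it is $c$-removable if it is null.

For the converse we use a variant of the planar construction in [PR]. Let $a_i=2-\mathbf 1_{A_i}$, and choose $h_i\in C^{1,1}(\mathbb R)$ with $h_i''=a_i$ almost everywhere. Put
$$f(x)=\sum_i h_i(x_i)-\frac{(x_1+\dots+x_d)^2}{2d-1}.$$
Its distributional Hessian is the bounded function given by
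$$D^2f(x)(v,v)=\sum_i a_i(x_i)v_i^2-\frac{(\sum_i v_i)^2}{d-1/2}.$$
Off the product, $\sum_i1/a_i(x_i)\le d-1/2$, so this form is nonnegative by the Cauchy–Schwarz inequality. Thus $f$ is locally convex there. On the product, the form is negative for $v=(1,\dots,1)$. If the product has positive measure, $f$ is therefore not convex. ∎

**Proof of Theorem B(3).** We use the standard construction of the Koch curve by triangles. Start with a closed isosceles triangle with base $1$ and apex angle $120^\circ$. Joining the apex to the two trisection points of the base divides it into three triangles. The two outer ones are its *children*, and they are similar to it with ratio $3^{-1/2}$.

Repeating this gives $2^n$ triangles of generation $n$, with base $\ell_n=3^{-n/2}$. Let $\Gamma_n$ be their union. The Koch curve is $\Gamma=\bigcap\Gamma_n$. It is Lebesgue null, since $|\Gamma_n|=(2/3)^n|\Gamma_0|$.

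*Step 1: geometry.* Let $T\ne T'$ be triangles of generation $n$, and let $s$ be the apex of their last common ancestor. They lie in two $30^\circ$ sectors with vertex $s$, separated by a $60^\circ$ gap. So they can meet only at a common vertex, and
$$\operatorname{dist}(x,T')\ge|x-s|/2\qquad(x\in T).$$

Let $p$ be the apex of $T$. The base of $T$ subtends $120^\circ$ at $p$. It therefore subtends more than $30^\circ$ at every point of $B(p,4c\ell_n)$, for a small absolute constant $c>0$. Hence $|p-s|\ge4c\ell_n$, and so $\Gamma_n\cap B(p,2c\ell_n)\subset T$.

Every vertex $p$ of a triangle of generation $n$ is either a base vertex of $\Gamma_0$ or the apex of a triangle of generation at most $n$. In all cases, $\Gamma_n\cap B(p,2c\ell_n)$ lies in a $120^\circ$ sector with vertex $p$.

Call a segment *$n$-free* if it is a limit of segments missing $\Gamma_n$. We obtain two families of such segments.

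* Every side of a triangle of generation $n$ is $n$-free: shorten it slightly and push it outward.
* At every vertex $p$ of such a triangle, there is an orthonormal basis $e,e'$ for which the two segments $p+[-c\ell_n,c\ell_n]\,v_\pm$ are $n$-free, where
$$v_\pm=\cos15^\circ\,e\pm\sin15^\circ\,e'.$$
Indeed, let $-e'$ bisect the sector, and push the segments in the direction $e'$.

All $n$-free segments lie in $G_n=\overline{\mathbb R^2\setminus\Gamma_n}$.

*Step 2: verification of (5).* Let $\Omega$ be open and convex, and let $f\in C(\Omega)$ be locally convex off $\Gamma$. By continuity, $f$ is convex on every $n$-free segment in $\Omega$.

Let $\varphi$ be quadratic, and suppose $u=f-\varphi$ has a strict maximum over a closed disc $D\subset\Omega$ at its centre $x_0$. Put $N=D^2\varphi$ and $\lambda=\max(\lambda_{\max}(N),0)$.

Let $x_n$ maximize $u$ on $G_n\cap D$. The sets $G_n$ increase and have dense union, so $x_n\to x_0$. Fix $n$ so large that all segments used below lie inside $D$.

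If $x_n\notin\Gamma_n$, then $u$ has a local maximum at $x_n$ and $f$ is convex nearby. So $N\ge0$, and (5) holds.

Otherwise $x_n$ lies on a side of a triangle of generation $n$. The function $u+\lambda|x-x_n|^2/2$ is convex on this side. So one of its endpoints $p$ satisfies
$$u(p)\ge u(x_n)-\lambda\ell_n^2/2 .$$
Put $t=c\ell_n$. For $v=v_\pm$, the points $p+tv$ and $p-tv$ lie in $G_n\cap D$, and $f$ is convex on the segment between them. Therefore
$$u(x_n)\ge\frac{u(p+tv)+u(p-tv)}2\ge u(p)-\frac{t^2}2N(v,v).$$
Combining the last two displays gives $N(v_\pm,v_\pm)\ge-\lambda/c^2$. The matrix $A=\lambda I-N$ is positive semidefinite, so
$$2\sin^2(15^\circ)\operatorname{tr}A\le A(v_+,v_+)+A(v_-,v_-)\le2(1+c^{-2})\lambda .$$
Since $-\lambda_{\min}(N)\le\operatorname{tr}A$, inequality (5) holds with $\kappa=(1+c^{-2})/\sin^2(15^\circ)$.

By Lemma 5, $f$ is convex on $\Omega$. Taking $\Omega=\mathbb R^2$ shows that the Koch curve is $c$-removable.

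*Step 3: the snowflake.* The snowflake curve consists of three Koch curves meeting only at their endpoints. Let $f$ be continuous and locally convex off it. Applying Step 2 in small discs shows that $f$ is locally convex outside the three junction points. A finite set is intervally thin in every direction, so $f$ is convex. ∎
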